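\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{{\mathbb{G}_{\mathrm{m}}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
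\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\NCM}{NCM}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Cohen--Macaulay modules on nilpotent orbit closures]{Cohen--Macaulay modules on\\ nilpotent orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a nonzero nilpotent orbit in a complex simple Lie algebra. We study maximal Cohen--Macaulay modules over its ring of functions $\C[C]$. We first show that only finitely many irreducible equivariant vector bundles on $C$ give rise to such a module. We then classify the maximal Cohen--Macaulay modules of rank one for every orbit in every classical Lie algebra, and we find the exact Cohen--Macaulay locus of every reflexive module of rank one. The classification also covers the exceptional Lie algebras, apart from nine orbits in type $E_6$. As an application, only finitely many simple perverse-coherent sheaves with positive-dimensional support are concentrated in one degree.
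\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a simple, simply connected algebraic group over $\C$, and let $C \ne \{0\}$ be a nilpotent orbit in its Lie algebra $\fg$. The ring $\C[C]$ is the coordinate ring of the normalization of $\ol{C}$. It is Gorenstein, with rational singularities~\cite{hinich, panyushev}. A representation $V$ of the stabilizer of a point of $C$ determines a vector bundle on $C$, whose sections form a reflexive $\C[C]$-module $M(V)$. Every reflexive module of rank one arises in this way. This paper is concerned with the question of when $M(V)$ is maximal Cohen--Macaulay (or ``MCM'').

In rank one, the corresponding question has a classical answer for determinantal rings~\cite[\S9]{bv}, and for normal semigroup rings there are known to be only finitely many MCM divisor classes~\cite{bg}. For nilpotent orbits, the closest earlier results are these:
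\begin{itemize}
\item Divisor classes of finite order are MCM, because $\C[C]$ has canonical singularities~\cite[Corollary~5.25]{km}.
\item For the \emph{minimal} orbit, Xu~\cite{xu1, xu2} has recently determined the irreducible $V$ for which $M(V)$ is MCM. In particular, for the minimal orbit of $\mathfrak{sl}_n$, $n \ge 3$, the class group is $\Z$, and the MCM classes are those with $|k| \le n-1$. The singularity is isolated in this case, and the Borel--Weil--Bott theorem applies.
\item For square-zero orbits, one obtains MCM modules of rank one from Sommers's results on cotangent bundles of Grassmannians and spinor varieties~\cite{sommers-d, sommers-a}.
\end{itemize}

The first part of the paper treats all orbits and all ranks. The module $M(V)$ has a natural grading. When $V$ is irreducible and $M(V)$ is MCM, we show that the numerator of its Hilbert series is symmetric about $\frac{1}{2}\dim C$. From this we deduce that $M(V)$ is MCM for only finitely many irreducible $V$ (Theorem~\ref{thm:finite}). The symmetry relies on two results of Achar and Hardesty~\cite{ah}, on the weight of the canonical bundle of $C$ and on the action of a Chevalley automorphism.

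The second part is about modules of rank one. Outside type $E_6$, the class group of $\C[C]$ can be infinite only in type $A$ and for one family of orbits in type $D$. For all of these orbits, Theorem~\ref{thm:main} gives the non-Cohen--Macaulay locus of every divisor class. It has the following consequences.
\begin{itemize}
\item Let $\fg = \mathfrak{sl}_n$, and suppose that the partition of $C$ has $r_s > 0$ columns of length $s$, for $s$ in a set $S$. Divisor classes are labelled by tuples of integers $(a_s)_{s \in S}$, taken modulo $(r_s)_{s \in S}$. A class is MCM if and only if
\[
\lceil a_s/r_s \rceil - \lfloor a_t/r_t \rfloor \le |s-t|+1 \qquad\text{for all $s,t \in S$.}
\]
\item Let $\fg = \mathfrak{so}_{2n}$. If the class group is infinite, then it is $\Z$, and the partition of $C$ has exactly two odd parts, both equal to some $a$. The MCM classes are those with $|k| \le 3$, unless $a$ is the largest part. In that case, the bound is twice the number of parts that are at least $a-1$.
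\item The MCM property cannot be tested at the generic points of the singular locus. There is a counterexample in $\mathfrak{sl}_6$.
\end{itemize}

Two things are not done here. For nine orbits in type $E_6$, we prove that there are finitely many MCM classes, but we do not list them. In rank greater than one, we likewise obtain finiteness but no list.

The second part compares the various cotangent bundles $T^*(G/P)$ that resolve $\ol{C}$. The description of the birational maps between them as induced Mukai flops is due to Namikawa~\cite{namikawa}. The study of line bundles on these varieties goes back to Broer~\cite{broer}, who found all line bundles on $T^*(G/B)$ without higher cohomology.

Section~\ref{sec:prelim} fixes notation and states the results that we quote, and Section~\ref{sec:finite} proves the finiteness theorem. Section~\ref{sec:class} identifies the orbits with infinite class group. We treat square-zero orbits in Section~\ref{sec:square}, and the general case in Section~\ref{sec:main}. The explicit lists, and the application to perverse-coherent sheaves, are in Section~\ref{sec:appl}.

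\section{Preliminaries on nilpotent orbits}\label{sec:prelim}

\subsection{Notation and conventions}

Let $d = \dim C$, and let $X_C = \Spec \C[C]$. The complement of $C$ in $X_C$ has codimension at least $2$. We write $\bX(H)$ for the character group of an algebraic group $H$, and $\fu_P$ for the Lie algebra of the unipotent radical of a parabolic subgroup $P$. Our reference for nilpotent orbits is~\cite{cm}.

Choose $x \in C$ and an $\mathfrak{sl}_2$-triple $(x,h,y)$, and let $\phi: \Gm \to G$ be the cocharacter with derivative $h$. The centralizer $\fg^x$ is a sum of $h$-eigenspaces $\fg^x(k)$ with $k \ge 0$. The stabilizer $G^x$ is the semidirect product of the reductive group $R$ that centralizes the triple and a unipotent group with Lie algebra
\[
\fg^x_+ = \bigoplus_{k > 0} \fg^x(k).
\]
Irreducible representations of $G^x$ are thus the same as those of $R$. For a finite-dimensional representation $V$ of $R$, let $\cV$ be the corresponding vector bundle on $C$, and set
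\[
M(V) = \Gamma(C,\cV) = \{ s: G \to V \mid \text{$s(gg') = (g')^{-1}s(g)$ for all $g' \in G^x$} \}.
\]
This is a finitely generated reflexive $\C[C]$-module. We say that $s$ has degree $j$ if
\[
s(g\phi(z)) = z^j s(g) \qquad\text{for all $z \in \Gm$.}
\]
Linear functions on $\fg$ have degree $2$. Equivalently, $z \in \Gm$ acts on $\fg$ by $z^{-2}$, and $(\phi(z),z)$ acts trivially on the fiber of $\cV$ at $x$. This is the convention of~\cite{ah}.

\subsection{Duality}

We regard $\C[C]$-modules as coherent sheaves on $\fg$, and we put
\[
\D = R\mathcal{H}om_\fg({-},\omega_\fg)[\dim \fg - d].
\]
For a coherent sheaf $\cF$ supported on $\ol{C}$, let $\NCM(\cF)$ be the set of closed points at which $\cF$ has depth less than $d$. By local duality,
\begin{equation}\label{eqn:ncm}
\NCM(\cF) = \bigcup_{i > 0} \supp \cH^i(\D\cF).
\end{equation}
The sheaf $\cF$ is MCM if this set is empty. In that case $\D\cF$ is also an MCM sheaf, and $\cF$ is the module of sections of $\cF|_C$. Since $M(V)$ is reflexive, $\NCM(M(V))$ always has codimension at least $3$ in $\ol{C}$.

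We will need the following results of Achar and Hardesty. The first is~\cite[Proposition~2.3]{ah}. The second is obtained from~\cite[Corollary~4.2 and Remark~4.6]{ah} by restriction to $C$.

\begin{prop}\label{prop:ah}
\begin{enumerate}
\item The canonical bundle $\omega_C$ is freely generated by a $G$-invariant section of degree $d$.
\item There is an automorphism $\sigma$ of $\fg$, acting by $-1$ on a Cartan subalgebra, such that $\sigma(C) = C$, and such that for every irreducible $V$ there is a $\Gm$-equivariant isomorphism $\sigma^*\cV \cong \cV^*$.
\end{enumerate}
\end{prop}

\subsection{Higher direct images}

The next two lemmas are standard.

\begin{lem}\label{lem:kollar}
Let $f: W \to Z$ be a surjective projective morphism of irreducible quasiprojective varieties, where $W$ is Gorenstein with rational singularities. Let $\cL$ be a globally generated line bundle on $W$. Then $R^if_*(\omega_W \otimes \cL)$ is torsion-free for every $i$. In particular, it vanishes for $i > 0$ if $f$ is generically finite.
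\end{lem}
\begin{proof}
Since $W$ has rational singularities, we may replace it by a resolution. Let $p: W' \to W$ be the double cover defined by a general section of $\cL^2$. Then $W'$ is smooth, and $\omega_W \otimes \cL$ is a direct summand of $p_*\omega_{W'}$. Now apply Koll\'ar's torsion-freeness theorem~\cite[Theorem~2.1]{kollar} to a smooth compactification of each component of $W'$.
\end{proof}

\begin{lem}\label{lem:top}
Let $f: W \to Z$ be projective, and let $\cL$ be a line bundle on $W$. Suppose that the reduced fiber over $v \in Z$ is $\PP^m$, and that $\cL$ has degree less than $-m$ on it. Then $v \in \supp R^mf_*\cL$.
\end{lem}
\begin{proof}
The functor $R^{m+1}f_*$ vanishes near $v$, so the stalk of $R^mf_*\cL$ at $v$ surjects onto $H^m(\PP^m,\cL) \ne 0$.
\end{proof}

\section{The finiteness theorem}\label{sec:finite}

Let $\gamma(V)$ be the lowest degree in which $M(V)$ is nonzero. Choose $d$ linear functions on $\fg$ that form a system of parameters for $\C[C]$, and let $B$ be the polynomial ring that they generate. The module $M(V)$ is MCM if and only if it is free over $B$. It is called \emph{Ulrich} if it has a $B$-basis concentrated in a single degree.

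\begin{prop}\label{prop:symmetry}
Let $V$ be irreducible, and suppose that $M(V)$ is MCM. Then the multiset of degrees of a homogeneous $B$-basis of $M(V)$ is invariant under $j \mapsto d-j$. In particular,
\[
\gamma(V) \le \tfrac{1}{2}\dim C,
\]
with equality if and only if $M(V)$ is Ulrich.
\end{prop}
\begin{proof}
Let $j_1, \ldots, j_e$ be these degrees. The canonical module $\omega_B$ is free on a generator of degree $2d$. Hence $\D M(V) \cong \Hom_B(M(V),\omega_B)$ has a basis in degrees $2d - j_i$. This module is MCM, so it is the module of sections of $\cV^* \otimes \omega_C$. By Proposition~\ref{prop:ah}(1), $M(V^*)$ has a $B$-basis in degrees $d - j_i$. By Proposition~\ref{prop:ah}(2), $M(V)$ and $M(V^*)$ have the same Hilbert series, and the result follows.
\end{proof}

It remains to see that $\gamma(V)$ tends to infinity with $V$. This is where we use the assumptions that $\fg$ is simple and that $x \ne 0$.

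\begin{lem}\label{lem:proper}
For any integer $N$, there are only finitely many irreducible representations $V$ of $R$ with $\gamma(V) \le N$.
\end{lem}
\begin{proof}
Let $S$ be a maximal torus of $R$, with Lie algebra $\fs$. Since $R$ is reductive and has finitely many components, it is enough to show that the $S$-weights of $V^*$ lie in a finite set depending only on $N$. Let $\Psi$ be the set of nonzero weights of $S$ on $\fg^x_+$.

\textit{Step 1. The set $\Psi$ is stable under $\beta \mapsto -\beta$, and it spans $\fs^*$.} The $R$-module $\fg^x(k)$ is the multiplicity space in $\fg$ of the irreducible $\mathfrak{sl}_2$-module of dimension $k+1$. The Killing form $\kappa$ makes it self-dual, so $\Psi = -\Psi$.

Write $\fg = \fr \oplus \fa$, where $\fr$ is the Lie algebra of $R$, and $\fa \ne 0$ is the sum of the nontrivial isotypic components for $\mathfrak{sl}_2$. Since $[\fr,\fa] \subset \fa$, the subalgebra generated by $\fa$ is an ideal, so it is all of $\fg$. An element of $\fs$ on which all of $\Psi$ vanishes commutes with $\fg^x_+$ and with $y$, and hence with $\fa$. It must therefore be zero.

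\textit{Step 2. Vectors attached to weights of $V^*$.} Let $s \in M(V)$ be nonzero, of degree $j \le N$. Let $G$ act on $\C[G]$ by right translation. The map $V^* \to \C[G]$ given by $\ell \mapsto \ell \circ s$ is $G^x$-equivariant and nonzero, so it is injective. Thus, for any weight $\nu$ of $V^*$, there is a nonzero vector $v \in \C[G]$ that has $S$-weight $\nu$, has $h$-weight $j$, and is annihilated by $\fg^x_+$.

Let $H$ be the derived group of the Levi subgroup $Z_G(S)$. Its Lie algebra $\fh$ contains the triple $(x,h,y)$. Since $\fs$ is its own centralizer in $\fr$, the Lie algebra of $Z_G(S)$ is $\fs \oplus \fh$, and $\fh^x \subset \fg^x_+$. So $v$ is fixed by $J = (H^x)^\circ$.

The variety $H/J$ is a finite cover of a nilpotent orbit in $\fh$. Hence $\C[H/J]$ is a finitely generated graded $\C[\fh]$-module, and its part of degree at most $N$ is finite-dimensional. By Frobenius reciprocity, only finitely many irreducible $H$-modules contain a nonzero $J$-fixed vector of $h$-weight at most $N$. Call this finite set $\Sigma$. It does not depend on $V$. The $H$-submodule $U \subset \C[G]$ generated by $v$ is a sum of members of $\Sigma$, and $S$ acts on $U$ by $\nu$.

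\textit{Step 3. The bound on $\nu$.} For each $\beta \in \Psi$, fix a nonzero element $e_\beta \in \fg^x_+$ of weight $\beta$. By the graded Jacobson--Morozov theorem, it belongs to an $\mathfrak{sl}_2$-triple $(e_\beta,h_\beta,f_\beta)$ whose members have $S$-weights $\beta$, $0$, and $-\beta$. Write $h_\beta = t_\beta + h'_\beta$ with $t_\beta \in \fs$ and $h'_\beta \in \fh$. For $t \in \fs$, we have
\[
\kappa(t,t_\beta) = \kappa(t,[e_\beta,f_\beta]) = \beta(t)\kappa(e_\beta,f_\beta) = \tfrac{1}{2}\kappa(h_\beta,h_\beta)\,\beta(t).
\]
So $\nu(t_\beta)$ is a fixed positive multiple of the inner product $(\nu,\beta)$ defined by $\kappa$.

Since $e_\beta v = 0$, the vector $v$ is a sum of eigenvectors of $h_\beta$ with nonnegative eigenvalues. These eigenvectors lie in $U$. Therefore $\nu(t_\beta) + c \ge 0$ for some eigenvalue $c$ of $h'_\beta$ on a member of $\Sigma$. This bounds $(\nu,\beta)$ from below, independently of $V$, for every $\beta \in \Psi$. By Step~1, $\nu$ lies in a bounded subset of $\bX(S)$.
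\end{proof}

Combining Proposition~\ref{prop:symmetry} with Lemma~\ref{lem:proper} gives our first main result.

\begin{thm}\label{thm:finite}
Let $C$ be a nonzero nilpotent orbit in a complex simple Lie algebra. There are only finitely many irreducible representations $V$ of $G^x$ for which $M(V)$ is maximal Cohen--Macaulay. Each of them satisfies $\gamma(V) \le \frac{1}{2}\dim C$.
\end{thm}

\begin{rmk}
The bound is attained. For the minimal orbit of $\mathfrak{sl}_n$, $n \ge 3$, the class $k \in \Z$ has $\gamma = |k|$. It is MCM for $|k| = n-1 = \frac{1}{2}\dim C$.
\end{rmk}

\section{Divisor class groups}\label{sec:class}

Reflexive $\C[C]$-modules of rank one are classified by $\Pic(C)$. Since $G$ is semisimple and simply connected, this group is $\bX(G^x) = \bX(R)$. So these modules are the $M(\xi)$ with $\xi \in \bX(R)$, and Theorem~\ref{thm:finite} shows that finitely many of them are MCM.

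On a variety with canonical singularities, the sheaf attached to a $\mathbb{Q}$-Cartier Weil divisor is Cohen--Macaulay~\cite[Corollary~5.25]{km}. Thus, when $\Pic(C)$ is finite, every $M(\xi)$ is MCM. The next lemma says which orbits remain.

\begin{lem}\label{lem:infinite}
The group $\Pic(C)$ is finite, except possibly in the following cases:
\begin{enumerate}
\item $\fg = \mathfrak{sl}_n$;
\item $\fg = \mathfrak{so}_{2n}$, and the partition of $C$ has exactly two odd parts, which are equal;
\item $\fg$ is of type $E_6$.
\end{enumerate}
In case \textup{(2)}, $G^x$ is connected, and $\Pic(C) \cong \Z$.
\end{lem}
\begin{proof}
Outside types $A$, $D$, and $E_6$, every automorphism of $\fg$ is inner, and so acts trivially on $\Pic(C)$. But $\sigma$ acts by $-1$, by Proposition~\ref{prop:ah}(2). Hence $\Pic(C)$ is killed by $2$.

In type $D$, let $m_i$ be the multiplicity of $i$ in the partition of $C$. The image of $R$ in $SO_{2n}$ consists of the elements of determinant $1$ in
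\[
\prod_{i \text{ odd}} O_{m_i} \times \prod_{i \text{ even}} Sp_{m_i}.
\]
The connected center of its identity component is the product of the factors $SO_2$. Such a factor is inverted by an element of the group unless there is no other orthogonal factor. So $\bX(R)$ is infinite only in case~(2). In that case the image of $R$ is $SO_2 \times \prod Sp_{m_i}$. The factor $SO_2$ acts on $\C^{2n}$ as an odd number of copies of its standard representation plus a trivial representation, so its preimage in the spin group is connected. Thus $R$ is connected, with one-dimensional center.
\end{proof}

\begin{rmk}\label{rmk:e6}
According to the tables of centralizers in~\cite{lt}, the orbits in type $E_6$ for which $\bX(R)$ is infinite are
\[
2A_1,\ A_2+A_1,\ A_2+2A_1,\ A_3,\ A_3+A_1,\ A_4,\ A_4+A_1,\ D_5(a_1),\ D_5.
\]
We do not consider these nine orbits further.
\end{rmk}

\section{Resolutions of square-zero orbits}\label{sec:square}

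In this section, $H$ is either $SL_{a+b}$ with $1 \le a \le b$, or $\mathrm{Spin}_{2n}$ with $n \ge 4$. Let $P \subset H$ be the stabilizer of an $a$-dimensional subspace, respectively of a maximal isotropic subspace, and let $P'$ be an opposite parabolic subgroup. Set
\[
m = \begin{cases}
b-a+1 & \text{if $H = SL_{a+b}$,} \\
1 & \text{if $H = \mathrm{Spin}_{2n}$ with $n$ even,} \\
3 & \text{if $H = \mathrm{Spin}_{2n}$ with $n$ odd.}
\end{cases}
\]
Let $Y = T^*(H/P)$ and $Y' = T^*(H/P')$. Let $\cL$ and $\cL'$ be the pullbacks of the ample generators of $\Pic(H/P)$ and $\Pic(H/P')$.

The moment maps $\pi$ and $\pi'$ of $Y$ and $Y'$ have the same image $\ol{O}$. Here $O$ is an orbit of square-zero matrices of rank $a$, respectively $2\lfloor n/2 \rfloor$. Its boundary is the closure of the orbit $O^-$ of square-zero matrices whose rank is smaller by $1$, respectively by $2$. The following facts are elementary linear algebra, and they hold for $\pi'$ as well.
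\begin{itemize}
\item The orbit $O^-$ has codimension $2m$ in $\ol{O}$.
\item The map $\pi$ is an isomorphism over $O$, and $Y \smallsetminus \pi^{-1}(O)$ is irreducible of codimension $m$.
\item The fibers of $\pi$ over $O^-$ are copies of $\PP^m$, on which $\cL$ has degree $1$.
\end{itemize}

We will use a variety $W$ that dominates both resolutions. In type $A$, set
\[
W = \{ (U \subset U', v) \mid \dim U = a,\ \dim U' = b,\ v \in \Hom(\C^{a+b}/U',U) \},
\]
and let $E \subset W$ be the divisor $\det v = 0$. In type $D$, set
\[
\textstyle
W = \{ (U,v) \mid \text{$U$ isotropic of dimension $2\lfloor n/2\rfloor$},\ v \in \bigwedge^2 U \},
\]
where $U$ belongs to $H/P$ if $n$ is even, and let $E$ be the divisor on which the Pfaffian of $v$ vanishes. In both cases, $W$ is smooth, and it has projective birational maps to $Y$ and $Y'$ over $\ol{O}$. (They are isomorphisms if $m = 1$.) We keep the notation $\cL$ and $\cL'$ for the pullbacks to $W$.

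\begin{lem}\label{lem:w}
We have $\cO_W(-E) \cong \cL \otimes \cL'$ and $\omega_W \cong (\cL \otimes \cL')^{1-m}$. In particular, the restrictions of $\cL$ and $\cL'$ to $O$ are inverse to each other.
\end{lem}
\begin{proof}
In type $A$, put $U'' = \C^{a+b}/U'$. Then $\cL = (\det U)^{-1}$ and $\cL' = \det U''$, and $\det v$ is a section of $(\cL \otimes \cL')^{-1}$. The tangent bundle of $W$ has a filtration with subquotients
\[
\Hom(U,U'/U), \quad \Hom(U'/U,U''), \quad \Hom(U,U''), \quad \Hom(U'',U).
\]
Its determinant is therefore $(\cL \otimes \cL')^{b-a}$.

In type $D$, we have $\cL \otimes \cL' = (\det U)^{-1}$, and the Pfaffian is a section of $\det U$. The subquotients of the tangent bundle are $\Hom(U,U^\perp/U)$, $\bigwedge^2U^*$, and $\bigwedge^2U$. The bundle $U^\perp/U$ has rank $m-1$ and trivial determinant, which gives the second formula.
\end{proof}

In cohomological form, the following proposition is due to Sommers~\cite{sommers-d, sommers-a}. We give a geometric proof of the version that we need.

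\begin{prop}\label{prop:rank-one}
If $|k| \le m$, then $R\pi_*\cL^k$ and $R\pi'_*(\cL')^{-k}$ are concentrated in degree $0$, and they are isomorphic as $H$-equivariant sheaves.
\end{prop}
\begin{proof}
We first show that $R^i\pi_*\cL^k = 0$ for $i > 0$ and $k \ge -m$. Let $f: W \to \ol{O}$ be the natural map. Since $Y$ is smooth, $R\pi_*\cL^k \cong Rf_*\cL^k$. By Lemma~\ref{lem:w},
\[
\cL^k \cong \omega_W \otimes \cL^{k+m-1} \otimes (\cL')^{m-1}.
\]
For $k > -m$, the vanishing now follows from Lemma~\ref{lem:kollar}.

For $k = -m$, restriction to $E$ gives an exact sequence
\[
0 \to \omega_W \otimes (\cL')^m \to \cL^{-m} \to \omega_E \otimes (\cL')^m \to 0.
\]
The first term has no higher direct images. The divisor $E$ is a fiber bundle over a flag variety, whose fiber is the generic determinantal or Pfaffian hypersurface. So it is Gorenstein with rational singularities, and by Lemma~\ref{lem:kollar}, all direct images of the third term are torsion-free on $f(E) = \ol{O^-}$. The fiber of $E$ over a point of $O^-$ is the variety of incident points and hyperplanes in $\PP^m$. On this fiber, $\cL^{-m}$ is the pullback of $\cO_{\PP^m}(-m)$, so it has no cohomology at all. The direct images of the third term thus vanish on $O^-$, and hence everywhere. This proves the vanishing for $k = -m$.

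Now let $|k| \le m$. Since $\omega_Y$ is trivial, $R\pi_*\cL^k$ and $R\pi_*\cL^{-k}$ are dual to each other. Both are sheaves, so both are MCM. It follows that $\pi_*\cL^k$ is the module of sections of $\cL^k|_O$. The same reasoning applies to $\pi'$, and $\cL^k|_O \cong (\cL')^{-k}|_O$ by Lemma~\ref{lem:w}.
\end{proof}

\section{Determination of the Cohen--Macaulay locus}\label{sec:main}

From now on, $C$ is as in case (1) or (2) of Lemma~\ref{lem:infinite}, and $\lambda$ is its partition. We attach a Levi subgroup $L \subset G$ to $C$ as follows.

In type $A$, let $n_1, \ldots, n_r$ be the lengths of the columns of $\lambda$, and let $L = S(GL_{n_1} \times \cdots \times GL_{n_r})$. Using the determinants of the blocks, we identify
\[
\bX(L) = \Z^r/\Z(1,\ldots,1).
\]

In type $D$, let $a$ be the odd part of $\lambda$, and let $c_1 \ge c_2 \ge \cdots$ be the lengths of the columns. They are all even. We have $c_a = c_{a+1}+2$, and $c_i = c_{i+1}$ for all other odd $i$. Ignoring zeros, we can therefore list them as
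\[
n_0+1,\ n_0-1,\ n_1,\ n_1,\ \ldots,\ n_r,\ n_r,
\]
where $n_0 = c_a - 1$ is odd, and $n_1, \ldots, n_r$ are even and positive. Let $L$ be the preimage in $\mathrm{Spin}_{2n}$ of $GL_{n_0} \times \cdots \times GL_{n_r} \subset SO_{2n}$. Then
\[
\bX(L) = \Z^{r+1} \cup (\tfrac{1}{2}+\Z)^{r+1},
\]
with coordinates $\chi = (\chi_0, \ldots, \chi_r)$.

In both cases, $C$ is the Richardson orbit of $L$. In type $D$, this follows from the rule for induction in~\cite[\S7.3]{cm}: the Richardson orbit of $GL_{n_0} \subset SO_{2n_0}$ has columns $n_0+1$ and $n_0-1$, and each even block adds two columns of length $n_j$. For a parabolic subgroup $P$ with Levi factor $L$, let
\[
\pi_P: Y_P = G \times^P \fu_P \to \ol{C}
\]
be the moment map. It is an isomorphism over $C$, because the stabilizer of $x$ in the adjoint group is connected.

For $\chi \in \bX(L)$, let $\cO(\chi)$ be the pullback to $Y_P$ of $G \times^P \C_{-\chi}$. This identifies $\Pic(Y_P)$ with $\bX(L)$. We say that $\chi$ is \emph{$P$-dominant} if $\la \chi,\alpha^\vee \ra \ge 0$ for all roots $\alpha$ of $\fu_P$; then $\cO(\chi)$ is globally generated. Set
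\[
A_P(\chi) = R\pi_{P*}\cO(\chi).
\]
Since $\omega_{Y_P}$ is trivial, we have
\begin{equation}\label{eqn:dual}
\D A_P(\chi) \cong A_P(-\chi),
\end{equation}
and by Lemma~\ref{lem:kollar}, $A_P(\chi)$ is a sheaf whenever $\chi$ is $P$-dominant.

By a \emph{wall}, we mean a Levi subgroup $K \subset G$ in which $L$ is a maximal proper Levi subgroup. Exactly one simple factor of $K$ is not contained in $L$. That factor, together with its intersection with $L$, is of the kind studied in Section~\ref{sec:square}. We write $m_K$, $O_K$, and $O^-_K$ for the corresponding integer and orbits. The number
\[
|\chi|_K = |\la \chi,\alpha^\vee \ra|
\]
is the same for all roots $\alpha$ of $K$ that are not roots of $L$. The walls are listed in Table~\ref{tab:walls}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & indexed by & simple factor & $m_K$ & $|\chi|_K$ \\
\hline
$A$ & $i<j$ & $SL_{n_i+n_j}$ & $|n_i-n_j|+1$ & $|\chi_i-\chi_j|$ \\
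$D$ & $i<j$ and a sign & $SL_{n_i+n_j}$ & $|n_i-n_j|+1$ & $|\chi_i \pm \chi_j|$ \\
$D$ & $j \ge 1$ & $\mathrm{Spin}_{2n_j}$ & $1$ & $|2\chi_j|$ \\
$D$ & $0$, if $n_0 \ge 3$ & $\mathrm{Spin}_{2n_0}$ & $3$ & $|2\chi_0|$ \\
\hline
\end{tabular}
\end{center}
\medskip
\caption{The walls. If $n_j = 2$, the factor in the third row is $SL_2$. If $n_0 = 3$, the factor in the last row is $SL_4$, with $(a,b) = (1,3)$.}\label{tab:walls}
\end{table}

For a parabolic subgroup $Q$ with Levi factor $K$, put
\[
Z_K = G \cdot (\ol{O^-_K} + \fu_Q).
\]
This is the closure of the orbit induced from $O^-_K$. Induction is independent of $Q$ and preserves codimension~\cite[\S7.1]{cm}, so $Z_K$ depends only on $K$, and it has codimension $2m_K$ in $\ol{C}$. Finally, define
\[
Z(\chi) = \bigcup_{|\chi|_K > m_K} Z_K.
\]

Two distinct parabolic subgroups $P$ and $P'$ with Levi factor $L$ are \emph{adjacent along $K$} if both lie in a parabolic subgroup $Q$ with Levi factor $K$. Any two parabolic subgroups with Levi factor $L$ are joined by a chain of adjacent ones.

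\begin{lem}\label{lem:adjacent}
Let $P$ and $P'$ be adjacent along $K$, and let $\chi \in \bX(L)$.
\begin{enumerate}
\item The varieties $Y_P$ and $Y_{P'}$ have a common $G$-stable open subset $Y^\circ$, whose complement in each has codimension $m_K$. The two line bundles $\cO(\chi)$ are isomorphic on $Y^\circ$.
\item The complexes $A_P(\chi)$ and $A_{P'}(\chi)$ are isomorphic on $\fg \smallsetminus Z_K$. If $|\chi|_K \le m_K$, they are isomorphic on all of $\fg$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y = T^*(K/(K \cap P))$ and $Y' = T^*(K/(K \cap P'))$. Using the projection $\fq \to \fk$, we have
\begin{equation}\label{eqn:induced}
Y_P \cong G \times^Q (Y \times_\fk \fq), \qquad Y_{P'} \cong G \times^Q (Y' \times_\fk \fq).
\end{equation}
In the notation of Section~\ref{sec:square}, the character $\chi$ gives the line bundles $\cL^k$ on $Y$ and $(\cL')^{-k}$ on $Y'$, where $|k| = |\chi|_K$. The connected center of $K$ acts on both by the same character, and the other simple factors of $K$ act trivially. So the isomorphisms of Lemma~\ref{lem:w} and Proposition~\ref{prop:rank-one} are $K$-equivariant.

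Part~(1) now holds with $Y^\circ = G \times^Q (O_K + \fu_Q)$. The complements of $Y^\circ$ map into $Z_K$, which gives the first claim in part~(2). For the second, both moment maps factor through $G \times^Q \fq$. By Proposition~\ref{prop:rank-one} and flat base change along $\fq \to \fk$, the two derived direct images on $G \times^Q \fq$ are isomorphic.
\end{proof}

Since $C \subset Y^\circ$, the restriction of $\cO(\chi)$ to $C$ does not depend on $P$. We denote it by $[\chi]$. The map $\chi \mapsto [\chi]$ is a surjection $\bX(L) \to \Pic(C)$, and it is invariant under the normalizer $N_G(L)$. We call $\chi$ \emph{balanced} if $|\chi|_K \le 1$ for every wall with $m_K = 1$.

\begin{lem}\label{lem:pic}
In type $A$, the kernel of $\chi \mapsto [\chi]$ is generated by the differences $e_i - e_j$ of standard basis vectors with $n_i = n_j$. In type $D$, it consists of the $\chi$ with $\chi_0 = 0$. In both cases, the balanced characters in each fiber form a single $N_G(L)$-orbit.
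\end{lem}
\begin{proof}
In type $A$, the group $N_G(L)$ permutes blocks of equal size, so these differences lie in the kernel. Let $S$ be the set of column lengths, and let $r_s$ be the number of columns of length $s$. We obtain a surjection
\begin{equation}\label{eqn:pic-a}
\Z^S/\Z(r_s)_{s \in S} \to \Pic(C).
\end{equation}
If $p_1 < \cdots < p_t$ are the distinct parts of $\lambda$, then $\bX(R) \cong \Z^t/\Z(p_1,\ldots,p_t)$. The numbers $r_s$ are $p_1, p_2-p_1, \ldots, p_t - p_{t-1}$. So the two sides of~\eqref{eqn:pic-a} are isomorphic finitely generated abelian groups, and the surjection is an isomorphism. A character is balanced when its entries on blocks of equal size differ by at most $1$. Up to permutation, there is exactly one way to choose such entries with a given sum.

In type $D$, the group $N_G(L)$ can change the sign of any $\chi_j$ with $j \ge 1$, because $n_j$ is even. Since $\Pic(C) \cong \Z$ is torsion-free, the vectors $e_1, \ldots, e_r$ lie in the kernel. The quotient of $\bX(L)$ by their span is identified with $\Z$ by $\chi \mapsto 2\chi_0$, so they span the kernel. A character is balanced when $|\chi_j| \le \frac{1}{2}$ for all $j \ge 1$. It is then determined by $\chi_0$ up to changes of sign.
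\end{proof}

The next lemma realizes every $M(\xi)$ as one of the complexes $A_P(\chi)$.

\begin{lem}\label{lem:lift}
For every $\xi \in \Pic(C)$, there are a parabolic subgroup $P$ with Levi factor $L$ and a $P$-dominant $\chi$ such that $[\chi] = \xi$ and $A_P(\chi) \cong M(\xi)$.
\end{lem}
\begin{proof}
Call a pair $(P,\chi)$ \emph{mobile} if $[\chi] = \xi$, every section of $\cO(\chi)$ over $C$ extends to $Y_P$, and these sections generate $\cO(\chi)$ outside a subset of codimension at least $2$. Mobile pairs exist. Indeed, for any $P$, pull $M(\xi)$ back along $Y_P \to X_C$ and take the double dual. The result is a reflexive sheaf of rank one on a smooth variety, so it is some $\cO(\chi)$, and it has the stated properties.

Fix this $\chi$. Among the $P$ for which $(P,\chi)$ is mobile, choose one that minimizes the number of roots $\alpha$ of $\fu_P$ with $\la \chi,\alpha^\vee\ra < 0$. Suppose that this number is not zero. Then there is a $P'$, adjacent to $P$ along some wall $K$, such that $\la \chi,\alpha^\vee \ra < 0$ for the roots of $\fu_P \cap \fk$.

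If $m_K = 1$, then $Y_P \smallsetminus Y^\circ$ is a divisor. By~\eqref{eqn:induced}, a dense subset of it is covered by projective lines on which $\cO(\chi)$ has negative degree. All sections vanish along this divisor, which contradicts mobility. If $m_K \ge 2$, then $(P',\chi)$ is mobile by Lemma~\ref{lem:adjacent}(1). Passing from $P$ to $P'$ replaces the roots of $\fu_P \cap \fk$ by their negatives and keeps the others, so this contradicts the choice of $P$.

Therefore $\chi$ is $P$-dominant. The complex $A_P(\chi)$ is then a sheaf, and by mobility it is $M(\xi)$.
\end{proof}

\begin{prop}\label{prop:support}
If $\chi$ is $P$-dominant, then $\NCM(A_P(\chi)) = Z(\chi)$.
\end{prop}
\begin{proof}
By~\eqref{eqn:ncm} and~\eqref{eqn:dual}, the left-hand side is the union of the supports of the higher cohomology sheaves of $A_P(-\chi)$. Let $P^-$ be the parabolic subgroup opposite to $P$. Applying Lemma~\ref{lem:adjacent}(2) along a chain from $P$ to $P^-$, we see that $A_P(-\chi)$ and $A_{P^-}(-\chi)$ are isomorphic outside $Z(\chi)$. The latter is a sheaf, since $-\chi$ is $P^-$-dominant. Hence $\NCM(A_P(\chi)) \subset Z(\chi)$.

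For the other inclusion, we deform $Y_P$. Let $\fz$ be the center of the Lie algebra of $L$, and consider the projective map
\[
\rho: \cY = G \times^P (\fz + \fu_P) \to \fg \times \fz.
\]
Let $T \subset \fg \times \fz$ be the union of the supports of the sheaves $R^i\rho_*\cO(-\chi)$ with $i > 0$. It is closed and $G$-stable. For $t \in \fz$, let $\rho_t: G \times^P (t + \fu_P) \to \fg$ be the restriction of $\rho$. Since $\cY$ is flat over $\fz$, the derived restriction of $R\rho_*\cO(-\chi)$ to $\fg \times \{t\}$ is $R\rho_{t*}\cO(-\chi)$. Applying Nakayama's lemma to the highest nonzero cohomology at a point, we find that
\begin{equation}\label{eqn:t}
(v,t) \in T \quad\Longleftrightarrow\quad v \in \supp R^i\rho_{t*}\cO(-\chi) \text{ for some $i > 0$.}
\end{equation}

Let $K$ be a wall with $|\chi|_K > m_K$. Choose $t \in \fz$ with centralizer $K$, and let $v \in O_K^-$. The fiber of $\rho_t$ over $t+v$ consists of the cosets $gP$ with $g^{-1} \cdot (t+v) \in t + \fu_P$. The semisimple part of an element of $t + \fu_P$ is $P$-conjugate to $t$, so each such coset has a representative $g \in K$. The condition then becomes $g^{-1} \cdot v \in \fu_P \cap \fk$. Thus the reduced fiber is the fiber of $T^*(K/(K \cap P))$ over $v$, which is $\PP^{m_K}$. As $\chi$ is $P$-dominant, $\cO(-\chi)$ has degree $-|\chi|_K < -m_K$ on it. By Lemma~\ref{lem:top} and~\eqref{eqn:t}, we have $(t+v,t) \in T$.

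Let $Q$ be a parabolic subgroup with Levi factor $K$. Since $\ad(t+v)$ is invertible on $\fu_Q$, the orbit of $t+v$ under the unipotent radical of $Q$ is $t+v+\fu_Q$. So $(t+v+u,t) \in T$ for all $u \in \fu_Q$. This remains true if $t$ is replaced by any nonzero multiple. Since $T$ is closed, it contains $(v+u,0)$, and hence all of $Z_K \times \{0\}$. By~\eqref{eqn:t} with $t = 0$, we conclude that $Z_K \subset \NCM(A_P(\chi))$.
\end{proof}

We can now prove the second main result.

\begin{thm}\label{thm:main}
Let $C$ be as in case \textup{(1)} or \textup{(2)} of Lemma~\ref{lem:infinite}. Let $\xi \in \Pic(C)$, and let $\chi \in \bX(L)$ be a balanced character with $[\chi] = \xi$. Then
\[
\NCM(M(\xi)) = \bigcup_{|\chi|_K > m_K} Z_K.
\]
In particular, $M(\xi)$ is maximal Cohen--Macaulay if and only if $|\chi|_K \le m_K$ for every wall $K$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:lift} and Proposition~\ref{prop:support}, there is a $\chi'$ with $[\chi'] = \xi$ and $\NCM(M(\xi)) = Z(\chi')$. This set has codimension at least $3$ in $\ol{C}$, while $Z_K$ has codimension $2$ when $m_K = 1$. So $\chi'$ is balanced. By Lemma~\ref{lem:pic}, it is conjugate to $\chi$ under $N_G(L)$, and therefore $Z(\chi') = Z(\chi)$.
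\end{proof}

\section{Applications and consequences}\label{sec:appl}

\subsection{The classification in type \texorpdfstring{$A$}{A}}

Let $S$ be the set of column lengths of $\lambda$, and let $r_s$ be the number of columns of length $s$. Under~\eqref{eqn:pic-a}, the class $[\chi]$ corresponds to the tuple with entries $a_s = \sum_{n_i = s} \chi_i$. For $s > t$ in $S$, let $C_{s,t}$ be the orbit whose partition is obtained from $\lambda$ by moving one box from a column of length $t$ to a column of length $s$.

\begin{thm}\label{thm:type-a}
Let $C \subset \mathfrak{sl}_n$, and let $\xi$ be the class of $(a_s)_{s \in S}$. Then $\NCM(M(\xi))$ is the union of the $\ol{C_{s,t}}$ over the pairs $s > t$ for which
\[
\max\bigl\{ \lceil a_s/r_s \rceil - \lfloor a_t/r_t \rfloor,\ \lceil a_t/r_t \rceil - \lfloor a_s/r_s \rfloor \bigr\} > s-t+1.
\]
The module $M(\xi)$ is MCM if and only if there is no such pair.
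\end{thm}
\begin{proof}
On the blocks of size $s$, the smallest entry of a balanced representative is $\lfloor a_s/r_s \rfloor$, and the largest is $\lceil a_s/r_s \rceil$. Let $K$ be the wall joining blocks of sizes $s > t$. The orbit $O_K^-$ has columns $s+1$ and $t-1$. Induction in type $A$ takes the union of the columns, so $Z_K = \ol{C_{s,t}}$. Now apply Theorem~\ref{thm:main} and Table~\ref{tab:walls}.
\end{proof}

For the minimal orbit with $n \ge 3$, we have $S = \{n-1,1\}$, and we recover Xu's bound $|k| \le n-1$.

\begin{rmk}
Take $\lambda = [3,2,1]$, so that $\dim C = 22$, and put $u = a_3 - a_2$ and $v = a_2 - a_1$. The MCM classes are given by
\[
|u| \le 2, \qquad |v| \le 2, \qquad |u+v| \le 3,
\]
and there are $23$ of them. The boundary of $C$ has two components, with partitions $[3,1,1,1]$ and $[2,2,2]$, both of dimension $18$. The class $u = v = 2$ is Cohen--Macaulay at the generic points of both. Its non-Cohen--Macaulay locus is the closure of the $16$-dimensional orbit $[2,2,1,1]$.
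\end{rmk}

\subsection{The classification in the other types}

\begin{thm}\label{thm:other}
Suppose that $\fg$ is not of type $A$, and that $C$ is not one of the nine orbits in Remark~\ref{rmk:e6}.
\begin{enumerate}
\item Suppose that $\fg = \mathfrak{so}_{2n}$, and that the partition $\lambda$ of $C$ has exactly two odd parts, both equal to $a$. Then $\Pic(C) \cong \Z$, and the class $k$ is MCM if and only if
\[
|k| \le \begin{cases}
3 & \text{if $a$ is not the largest part of $\lambda$,} \\
2\,\#\{ i \mid \lambda_i \ge a-1 \} & \text{if $a$ is the largest part of $\lambda$.}
\end{cases}
\]
\item In all other cases, $\Pic(C)$ is finite, and every class is MCM.
\end{enumerate}
\end{thm}
\begin{proof}
Part~(2) was established in Section~\ref{sec:class}. In part~(1), a balanced representative of the class $k$ has $\chi_0 = k/2$. For $j \ge 1$, it has $\chi_j = 0$ if $k$ is even, and $\chi_j = \pm\frac{1}{2}$ if $k$ is odd. The inequalities in Theorem~\ref{thm:main} that do not involve $\chi_0$ hold automatically. The others say that
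\begin{equation}\label{eqn:type-d}
\lceil |k|/2 \rceil \le |n_0 - n_j| + 1 \qquad\text{for all $j \ge 1$,}
\end{equation}
and that $|k| \le 3$ if $n_0 \ge 3$.

If $a$ is not the largest part, then $n_0 \ge 3$. Since $n_0 \ne n_j$, the condition $|k| \le 3$ implies~\eqref{eqn:type-d}. If $a$ is the largest part, then $n_0 = 1$ and $a \ge 3$, and~\eqref{eqn:type-d} says that $|k| \le 2\min_{j \ge 1} n_j$. This minimum is the column length $c_{a-1}$.
\end{proof}

\subsection{Perverse-coherent sheaves in a single degree}

The simple $G$-equivariant perverse-coherent sheaves on the nilpotent cone are the objects $\IC(C,V)$, where $C$ is a nilpotent orbit and $V$ is an irreducible representation of its stabilizer~\cite{ab}. Let $2c$ be the codimension of $C$ in the nilpotent cone. We recall the following facts from~\cite{ab} and~\cite[\S3]{ah}.
\begin{itemize}
\item The object $\IC(C,V)$ is the unique perverse-coherent extension of $\cV[-c]$ to $\ol{C}$ with no nonzero subobject or quotient supported on the boundary. Its cohomology sheaves lie in degrees at least $c$.
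\item A complex is perverse-coherent if, for both it and its Serre--Grothendieck dual, the $i$-th cohomology sheaf vanishes along every orbit of codimension less than $2i$.
\item The duality functor is $\D[-2c]$. It takes $\IC(C,V)$ to $\IC(C,V^*)$.
\end{itemize}
Achar and Hardesty~\cite{ah} found simple objects for $PGL_3$ that have more than one nonzero cohomology sheaf. Theorem~\ref{thm:finite} implies that this behavior is typical for every simple group.

\begin{prop}
The object $\IC(C,V)$ is concentrated in a single degree if and only if $M(V)$ is MCM. Consequently, only finitely many simple $G$-equivariant perverse-coherent sheaves with positive-dimensional support are concentrated in a single degree.
\end{prop}
\begin{proof}
Suppose that $\IC(C,V) \cong \cF[-c]$ for a sheaf $\cF$. By~\cite[Remark~4.6]{ah}, its dual $\IC(C,V^*)$ is isomorphic to $\sigma^*\cF[-c]$. So $\D\cF$ is a sheaf, and $\cF$ is MCM. Since $\cF|_C \cong \cV$, we have $\cF \cong M(V)$.

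Conversely, suppose that $M(V)$ is MCM. Then the dual of $M(V)[-c]$ is $M(V^*)[-c]$, and both are perverse-coherent. A perverse-coherent sheaf supported on $\ol{C} \smallsetminus C$ lies in degrees greater than $c$, so it receives no nonzero map from either object. By duality, $M(V)[-c]$ has neither a nonzero subobject nor a nonzero quotient supported on the boundary. It is therefore $\IC(C,V)$.

The last assertion follows from Theorem~\ref{thm:finite}, since there are finitely many nilpotent orbits.
\end{proof}

\end{document}
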